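\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\slocus}{\mathscr{A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{Char}
\DeclareMathOperator{\hrk}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Singular Locus of the Muirhead System]
{The Singular Locus of the Muirhead System\\ via the Gauss Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypergeometric function of a matrix argument, singular locus,
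Weyl closure, monodromy}

\begin{abstract}
We give a short proof of the theorem of G\"orlach, Lehn, and Sattelberger on
the singular locus of Muirhead's system for the function ${}_1F_1$ of an
$m\times m$ matrix and of its Weyl closure. A single rescaling reduces the
problem to the local exponents of a Gauss equation. For $m\geq2$, this treats
all components and all parameters at once. For $m=1$, the statement has
exceptions, which we determine.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Hypergeometric functions of a matrix argument go back to Herz~\cite{Her55} and
Constantine~\cite{Con63}. They are symmetric functions of the eigenvalues
$x_1,\ldots,x_m$ of the matrix. For the confluent function ${}_1F_1(a;c)$, the
role of Kummer's equation is played by Muirhead's operators~\cite{Mui70}
\begin{equation}\label{eq:muirhead}
g_k \coloneqq x_k\partial_k^2+(c-x_k)\partial_k
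+\frac12\sum_{\ell\neq k}\frac{x_\ell}{x_k-x_\ell}(\partial_k-\partial_\ell)-a,
\qquad k=1,\ldots,m.
\end{equation}
The operators $P_k\coloneqq\prod_{\ell\neq k}(x_k-x_\ell)\cdot g_k$ generate a
left ideal $I_m$ of the Weyl algebra, called the \emph{Muirhead ideal}. We write
$W(I_m)$ for its Weyl closure. The leading coefficients of the $P_k$ cut out the
arrangement
\[
\slocus\coloneqq\bigcup_{k}\,\{x_k=0\}\ \cup\ \bigcup_{k<\ell}\,\{x_k=x_\ell\}
\ \subseteq\ \C^m .
\]
The purpose of this article is to give a simpler proof of the following result
of G\"orlach, Lehn, and Sattelberger~\cite[Theorem~5.1]{GLS}.

\begin{custom}[Theorem~\ref{thm:main}]
For $m\geq2$ and all $a,c\in\C$, one has $\Sing(I_m)=\Sing(W(I_m))=\slocus$.
\end{custom}

In~\cite{GLS}, this is stated for $m=1$ as well. That case needs a correction:
if $a=c=0$, then $P_1=x_1(\partial_1^2-\partial_1)$, and the singularity
disappears in the Weyl closure. The next result lists all the exceptions. We
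thus prove the statement of~\cite{GLS} in every case in which it is true.

\begin{custom}[Proposition~\ref{prop:one}]
For all $a,c\in\C$, one has $\Sing(I_1)=\{0\}$. The set $\Sing(W(I_1))$ is empty
if $a$ and $c$ are integers with $c\leq a\leq0$, and equals $\{0\}$ otherwise.
\end{custom}

The content of the theorem is that no hyperplane of $\slocus$ disappears in this
way. To see this, we zoom in on a general point of $\{x_1=x_2=0\}$, where
hyperplanes of both kinds meet. In the limit, the parameter $a$ drops out and a
Gauss equation in $z=x_1/x_2$ appears. Whatever the value of $c$, it has a double
exponent $0$ at $z=1$ and an exponent $\frac12$ at infinity. This forces
non-trivial monodromy at both $z=1$ and $z=0$. Since trivial monodromy would
persist in the limit, both $\{x_1=x_2\}$ and $\{x_1=0\}$ are singular.

\subsection*{Related work}
The only earlier proof that we know of is the one in~\cite{GLS}. It bounds the
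number of power series solutions at a general point of each hyperplane, with one
computation of initial forms for each kind of hyperplane
\cite[Lemmas~5.3--5.5]{GLS}. For the coordinate hyperplanes, this leaves out the
values $c\in\frac{m-1}{2}-\N$. These are settled in~\cite[Appendix~A]{GLS} by
constructing a relation in a restriction module recursively and showing, with
$2$-adic valuations, that it is non-zero. The proof below replaces all three
computations and makes no case distinction on $c$. It starts from the same two
known facts as~\cite{GLS}, namely Theorems~\ref{thm:ckk} and~\ref{thm:rank}, and
uses no result of that article.

The individual tools are not new. Our rescaling is the analytic form of a
Gr\"obner deformation~\cite{SST00}. Such deformations are used in~\cite{GLS} at
general points of the hyperplanes, whereas we work at a point of a stratum of
codimension two. The first-order system for the square-free derivatives of a
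solution appears in~\cite[Sections~3 and~4]{HNTT13}. That homogeneous solutions
of the Euler--Poisson--Darboux equation are given by Gauss functions is
classical, see~\cite{Dar89} and also~\cite{Kam84}. Finally, detecting a singular
locus through the branching of solutions is a familiar strategy. It is discussed
for Lauricella's $F_C$ in~\cite[Section~2]{HT14}, where it is shown to fail for
special parameters, and it is applied to a generalization of $F_C$
in~\cite{KMOT} under non-integrality conditions.

\subsection*{Outline}
Section~\ref{sec:weyl} fixes the notation and states the two results that we
quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:solutions}, and
Appendix~\ref{sec:one} deals with $m=1$.

\section{The Weyl algebra and the Muirhead ideal}\label{sec:weyl}

We write $\N=\{0,1,2,\ldots\}$. Let
$D_m=\C[x]\langle\partial_1,\ldots,\partial_m\rangle$ be the Weyl algebra and
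$R_m=\C(x)\langle\partial_1,\ldots,\partial_m\rangle$ its version with rational
coefficients. For a left ideal $I\subseteq D_m$, the \emph{characteristic
variety} $\ch(I)\subseteq\C^m_x\times\C^m_\xi$ is the common zero set of the
principal symbols of the elements of $I$. The \emph{singular locus} $\Sing(I)$ is
the Zariski closure of the projection of $\ch(I)\setminus\{\xi=0\}$ to $\C^m_x$.
The \emph{holonomic rank} and the \emph{Weyl closure} of $I$ are
\[
\hrk(I)\coloneqq\dim_{\C(x)}R_m/R_mI
\qquad\text{and}\qquad
W(I)\coloneqq R_mI\cap D_m .
\]
The ideal $W(I)$ contains $I$ and has the same rank. In particular,
$\Sing(W(I))\subseteq\Sing(I)$.

The first result that we need combines the holonomicity of the Weyl closure with
the Cauchy--Kowalevski--Kashiwara theorem.

\begin{theorem}[{\cite[Theorems~1.4.15 and~1.4.19]{SST00}}]\label{thm:ckk}
Let $I\subseteq D_m$ be a left ideal of finite rank $r>0$. Then $W(I)$ is
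holonomic, and its holomorphic solutions on any simply connected domain in
$\C^m\setminus\Sing(W(I))$ form a vector space of dimension $r$.
\end{theorem}

The second one is due to Hashiguchi, Numata, Takayama, and Takemura.

\begin{theorem}[{\cite[Theorem~2]{HNTT13}}]\label{thm:rank}
For all $a,c\in\C$, the operators $g_1,\ldots,g_m$ are a Gr\"obner basis of
$R_mI_m$ for the graded lexicographic order, with leading monomials
$\partial_1^2,\ldots,\partial_m^2$. Thus $\hrk(I_m)=2^m$.
\end{theorem}

\section{Monodromy of solutions to the Muirhead ideal}\label{sec:solutions}

This section contains the proof of the main result.

\begin{theorem}\label{thm:main}
For $m\geq2$ and all $a,c\in\C$, one has $\Sing(I_m)=\Sing(W(I_m))=\slocus$.
\end{theorem}

Put $\lambda\coloneqq\frac m2-c$. We will compare the Muirhead system with
\begin{equation}\label{eq:gauss}
z(1-z)\,\varphi''
+\Big(\tfrac12-\lambda-\big(\tfrac32-\lambda\big)z\Big)\varphi'
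+\tfrac\lambda2\,\varphi=0,
\end{equation}
which is the Gauss equation with parameters
$\big(\tfrac12,-\lambda;\tfrac12-\lambda\big)$.

\begin{lemma}\label{lem:gauss}
For every $\lambda\in\C$, equation~\eqref{eq:gauss} has non-trivial local
monodromy at $z=1$ and at $z=0$.
\end{lemma}

\begin{proof}
Choose the local monodromies so that $M_0M_1M_\infty=\id$. The exponents at $z=1$
are $0,0$. A double exponent gives a logarithmic solution, so $M_1$ is unipotent
and $M_1\neq\id$. The exponents at infinity are $\frac12,-\lambda$, so $-1$ is an
eigenvalue of $M_\infty$. Hence $M_\infty\neq M_1^{-1}$, that is, $M_0\neq\id$.
\end{proof}

Next, let $p=(0,0,p_3,\ldots,p_m)$, where $p_3,\ldots,p_m$ are non-zero and
pairwise distinct. For $t\neq0$, we introduce coordinates $y$ by $x=p+ty$ and
write $\delta_k\coloneqq\partial/\partial y_k=t\partial_k$. In these coordinates,
$t^2x_k^{-1}g_k$ becomes
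\begin{equation}\label{eq:rescaled}
g_k^{(t)}\coloneqq\delta_k^2+\frac{t}{x_k}\bigg((c-x_k)\delta_k
+\frac12\sum_{\ell\neq k}\frac{x_\ell}{x_k-x_\ell}(\delta_k-\delta_\ell)-ta\bigg),
\qquad x=p+ty .
\end{equation}

\begin{lemma}\label{lem:limit}
The coefficients of $g_k^{(t)}$, as rational functions of $(y,t)$, are regular at
every point $(y,0)$ with $y_1y_2(y_1-y_2)\neq0$. If $\varphi$ is a local solution
of~\eqref{eq:gauss}, then the limit operators $g_1^{(0)},\ldots,g_m^{(0)}$
annihilate $F(y)\coloneqq y_2^\lambda\,\varphi(y_1/y_2)$.
\end{lemma}

\begin{proof}
The quotient $t/x_k$ equals $1/y_k$ for $k\leq2$. For $k\geq3$, it is regular and
vanishes at $t=0$. The quotient $x_\ell/(x_k-x_\ell)$ equals
$y_\ell/(y_k-y_\ell)$ if $\{k,\ell\}=\{1,2\}$. Otherwise it is regular at $t=0$
with value $p_\ell/(p_k-p_\ell)$, and this value is $-1$ if $k\leq2<\ell$. This
proves the first claim.

It also shows that $g_k^{(0)}=\delta_k^2$ for $k\geq3$, which annihilates $F$.
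For $\{k,\ell\}=\{1,2\}$, since $c-\frac{m-2}{2}=1-\lambda$, it shows that
$y_kg_k^{(0)}$ acts on functions of $y_1,y_2$ alone as
\[
y_k\delta_k^2+(1-\lambda)\delta_k
+\frac{y_\ell}{2(y_k-y_\ell)}(\delta_k-\delta_\ell)
\;=\;\delta_kE-y_\ell L,
\]
where
\[
E\coloneqq y_1\delta_1+y_2\delta_2-\lambda
\qquad\text{and}\qquad
L\coloneqq\delta_1\delta_2-\frac{1}{2(y_1-y_2)}(\delta_1-\delta_2)
\]
are the Euler operator and the Euler--Poisson--Darboux operator. We have $EF=0$
by homogeneity. With $z=y_1/y_2$, we find
\[
LF=y_2^{\lambda-2}\bigg((\lambda-1)\varphi'-z\varphi''
-\frac{(1+z)\varphi'-\lambda\varphi}{2(z-1)}\bigg).
\]
The bracket multiplied by $z-1$ is the left hand side of~\eqref{eq:gauss}. Hence
$LF=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The principal symbol of $P_k$ is $x_k\prod_{\ell\neq k}(x_k-x_\ell)\,\xi_k^2$.
Over a point outside $\slocus$, these symbols vanish simultaneously only at
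$\xi=0$. Therefore
\[
\Sigma\coloneqq\Sing(W(I_m))\subseteq\Sing(I_m)\subseteq\slocus .
\]
Permuting the coordinates permutes the $P_k$ and thus preserves $\Sigma$. So it
suffices to show that $\Sigma$ contains the hyperplane $\{x_1=\zeta x_2\}$ for
$\zeta\in\{0,1\}$. Suppose that this fails for one such $\zeta$.

\smallskip
\emph{Step 1: small discs that avoid $\Sigma$.}
As $\Sigma$ is Zariski closed, there is a point
$(\zeta s,s,p_3,\ldots,p_m)\notin\Sigma$ with $p_3,\ldots,p_m$ non-zero and
pairwise distinct. Put $p\coloneqq(0,0,p_3,\ldots,p_m)$ and
$y(z)\coloneqq(z,1,0,\ldots,0)$, and consider the discs
\[
\Delta_t\coloneqq\big\{\,p+t\,y(z)\ \big|\ |z-\zeta|\leq\tfrac12\,\big\}.
\]
For small $t\neq0$, the disc $\Delta_t$ meets $\slocus$ only in its center
$p+t\,y(\zeta)$. This center is outside $\Sigma$ for $t=s$, hence for all but
finitely many $t$. So for all small $t\neq0$, the disc $\Delta_t$ has a convex
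open neighborhood disjoint from $\Sigma$. By Theorems~\ref{thm:ckk}
and~\ref{thm:rank}, the ideal $I_m$ has $2^m$ linearly independent holomorphic
solutions on this neighborhood.

\smallskip
\emph{Step 2: a differential equation on the boundary circle.}
Let $S$ be the circle $|z-\zeta|=\frac12$. By Lemma~\ref{lem:limit} and
compactness, the coefficients of the operators~\eqref{eq:rescaled} are
holomorphic on $U\times T$, for some neighborhood $U$ of $y(S)$ and some disc $T$
around $t=0$. If $\beta\in\N^m$ has $\beta_k\geq2$, then
$\delta^\beta-\delta^{\beta-2e_k}g_k^{(t)}$ has smaller order than
$\delta^\beta$, where $e_k$ is the $k$-th unit vector. By induction on the order,
there are holomorphic functions $r_{\beta\alpha}$ on $U\times T$ such that
\begin{equation}\label{eq:reduction}
\delta^\beta F=\sum_{\alpha\in\{0,1\}^m}r_{\beta\alpha}(y,t)\,\delta^\alpha F
\qquad\text{for all }\beta\in\N^m,
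\end{equation}
whenever $t\in T$ and $F$ is a local solution of $g_1^{(t)},\ldots,g_m^{(t)}$
in $U$. To such a solution near a point of $y(S)$, we attach the vector
\[
Y_F(z)\coloneqq\big((\delta^\alpha F)(y(z))\big)_{\alpha\in\{0,1\}^m}.
\]
By~\eqref{eq:reduction}, it determines all derivatives of $F$ at that point, so
the linear map $F\mapsto Y_F$ is injective. Taking $\beta=\alpha+e_1$
in~\eqref{eq:reduction}, we see that $Y_F$ solves a system
\begin{equation}\label{eq:ode}
\frac{dY}{dz}=A(z,t)\,Y,
\end{equation}
where the $2^m\times2^m$ matrix $A$ is independent of $F$ and holomorphic near
$S\times T$. Let $M(t)$ be the matrix that transports initial values
of~\eqref{eq:ode} once around $S$, from a fixed base point. It depends
continuously on $t\in T$.

\smallskip
\emph{Step 3: the limit.}
For small $t\neq0$, write the $2^m$ solutions from Step~1 in the coordinates $y$.
Their vectors $Y_F$ are linearly independent and single-valued on $S$, so
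$M(t)=\id$. By continuity, $M(0)=\id$.

Now let $\varphi$ be any solution of~\eqref{eq:gauss} near the base point, and
let $F=y_2^\lambda\varphi(y_1/y_2)$, with the branch $1^\lambda=1$. By
Lemma~\ref{lem:limit}, the vector $Y_F$ solves~\eqref{eq:ode} for $t=0$, so it is
single-valued along $S$. Its entry for $\alpha=0$ is $\varphi$.
Thus~\eqref{eq:gauss} has trivial local monodromy at $z=\zeta$, contradicting
Lemma~\ref{lem:gauss}.
\end{proof}

\appendix

\section{Singular locus in one variable}\label{sec:one}

For $m=1$, the Muirhead ideal is generated by Kummer's operator
$P=x\partial^2+(c-x)\partial-a$. The proof above needs a second variable, and so
does the argument in~\cite[Appendix~A]{GLS}. We treat this case directly.

\begin{prop}\label{prop:one}
For all $a,c\in\C$, one has $\Sing(I_1)=\{0\}$. The set $\Sing(W(I_1))$ is empty
if $a$ and $c$ are integers with $c\leq a\leq0$, and equals $\{0\}$ otherwise.
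\end{prop}

\begin{proof}
Principal symbols are multiplicative, so $\ch(I_1)=\{x\xi^2=0\}$. Hence
$\Sing(W(I_1))\subseteq\Sing(I_1)=\{0\}$.

Suppose that $\Sing(W(I_1))$ is empty. By Theorem~\ref{thm:ckk}, the operator $P$
has two linearly independent power series solutions $\sum b_nx^n$. Their
coefficients satisfy
\[
(n+1)(n+c)\,b_{n+1}=(n+a)\,b_n\qquad\text{for all }n\in\N .
\]
Since $b_0$ alone cannot determine a solution, $c=-s$ for some $s\in\N$. Then
$b_0$ and $b_{s+1}$ determine a solution, so there is one with $b_0\neq0$. If
$a\notin\{0,-1,\ldots,-s\}$, the equations for $n<s$ give $b_s\neq0$, while the
equation for $n=s$ gives $b_s=0$. Hence $a$ is an integer with $c\leq a\leq0$.

Conversely, let $a=-r$ and $c=-r-q$ with $r,q\in\N$, so that
\[
P=x\partial(\partial-1)-r(\partial-1)-q\partial .
\]
The rule $Q(\partial)\,x=x\,Q(\partial)+Q'(\partial)$ for polynomials $Q$ yields
\[
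\partial^r(\partial-1)^q\,P=x\,\partial^{r+1}(\partial-1)^{q+1}.
\]
So $W(I_1)$ contains the monic operator $\partial^{r+1}(\partial-1)^{q+1}$, and
its singular locus is empty.
\end{proof}

\end{document}
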